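\documentclass[article,twocolumn]{revtex4}

\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}

\begin{document}

\title{Spaghetti Freeze-Out: Kinetic Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow a massless gas inside a black hole past the breakdown of viscous hydrodynamics. For nonlinear Boltzmann equations whose collision rate is bounded by a multiple of the energy density, we prove that the total number of collisions before the singularity is finite and that the distribution function converges. In the Schwarzschild geometry this requires no symmetry and no smallness of the data or the coupling. The entropy stays bounded, and the effective temperature grows as $r^{-5/8}$. For fermions we construct such solutions for all finite-energy shells. The freeze-out also holds for regular spherically symmetric solutions with full back reaction. In the relaxation time model at constant $\eta/s$ we enclose the temperature, from the Navier-Stokes regime to $r=0$, between explicit bounds that differ by less than 7.2 percent.
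\end{abstract}

\maketitle

\section{Introduction}

Matter that has crossed the horizon of a Schwarzschild black hole is stretched along the radial direction and compressed in the other two. Its density and temperature diverge, which suggests ever more frequent collisions. The time left for these collisions, however, goes to zero. Which effect prevails decides whether the matter ends as a fluid, and how much entropy it produces on the way.

M\"uller and Sch\"afer \cite{MS} studied this question for a thin shell of conformal fluid, neglecting gradients and back reaction. They found $T\propto r^{-1/2}$ down to a radius $r_{\rm m}$ at which the Navier-Stokes (N-S) approximation fails. Below it, second-order hydrodynamics gave $T\propto r^{-b}$, with $b\approx0.651$ for kinetic and $b\approx0.733$ for holographic transport coefficients. They pointed out that this solution has a negative radial pressure and is itself unreliable slightly below $r_{\rm m}$. They left the subsequent evolution open, and named kinetic theory and the inclusion of back reaction as directions for further work.

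Several ingredients of an answer are known from cosmology. The decoupling of weakly interacting particles in anisotropic universes was discussed in refs.~\cite{DZN,Misner,Stewart}, and Ellis and Steigman \cite{ES} argued from a comparison of rates that gauge interactions cannot maintain equilibrium close to a singularity. Collisionless matter, for which the Kasner scaling is elementary, is understood rigorously in homogeneous models \cite{RT} and for small spherically symmetric data \cite{Rein}. Its relation to anisotropic hydrodynamics was described in ref.~\cite{DJ}. With collisions, massless solutions have been constructed near isotropic singularities of homogeneous spacetimes \cite{LNST1}. Even for a homogeneous classical gas in flat space, the recent existence theory \cite{LNST2} is local in time for cross sections that fall with energy, and it stops short of the conformal case $\sigma_{\rm tot}\propto1/s$. We know of no earlier result that controls an inhomogeneous, collision-dominated gas up to a black hole singularity.

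Here we obtain such a result. A comparison of rates is not enough for this purpose, because an inhomogeneous gas can form hot spots, and because the rates depend on the heating that one wants to calculate. We use two inequalities instead. The four-volume integral of the energy density up to the singularity is finite, even with back reaction. For scale invariant interactions, the number of collisions per unit four-volume is bounded by a multiple of the energy density. Together they show that the gas freezes out, and they lead to the exponent $b=5/8$.

We begin with the work done by the tidal field on arbitrary matter. We then introduce the collision terms, derive the freeze-out and its consequences, and construct global solutions for fermions. Finally, we return to the homogeneous fluid element of ref.~\cite{MS}, bound its temperature at all radii, and discuss the physical range of the kinetic description. We set $\hbar=c=1$.

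\section{Tidal work}

Inside the black hole the area radius $r$ is a time coordinate that decreases toward the future. We write
\be
ds^2=A^2dr^2-B^2dz^2-r^2d\Omega^2,\qquad A^{-2}=\frac Rr-1,
\label{eq:metric}
\ee
for $0<r\le r_0$. The slices $\Sigma_r$ of constant $r$ are taken to be Cauchy surfaces. Their volume element is $dV=Br^2dz\,d\Omega$, and $d^4x=A\,dr\,dV$. The matter is confined to a bounded interval of $z$. By causality this holds up to $r=0$ if it holds on $\Sigma_{r_0}$. We denote by $\varepsilon$, $P_{\rm r}$ and $P_\perp$ the energy density, the pressure along $z$, and the mean of the two angular pressures in the frame normal to $\Sigma_r$.

We treat two situations together:
\begin{itemize}
\item[(S)] Test matter without any symmetry in the Schwarzschild geometry. Then $R>r_0$ is constant and $B=1/A$.
\item[(E)] A smooth, spherically symmetric solution of Einstein's equations with the matter as source. Then $A$, $B$ and $R$ depend on $r$ and $z$, and $R/2G$ is the Hawking mass.
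\end{itemize}
In case (E), two of the field equations read \cite{Rein}
\ba
\partial_r\ln A&=&\frac{1+A^2}{2r}+4\pi GrA^2P_{\rm r},
\label{eq:A}\\
\partial_r\ln B&=&-\frac{1+A^2}{2r}+4\pi GrA^2\varepsilon .
\label{eq:B}
\ea
In case (S) they hold with $G=0$.

Consider the current $J^\mu=T^{\mu\nu}\xi_\nu$ of the future directed vector $\xi=-\sqrt r\,\partial_r$. The Lie derivative of the metric along $\xi$ is diagonal, so energy fluxes and off-diagonal stresses do not enter its divergence:
\be
J^\mu_{;\mu}=\sqrt r\left[-\frac{\varepsilon}{2r}-\varepsilon\,\partial_r\ln A+P_{\rm r}\,\partial_r\ln B+\frac{2P_\perp}{r}\right].
\ee
When (\ref{eq:A}) and (\ref{eq:B}) are inserted, the two terms proportional to $G\varepsilon P_{\rm r}$ cancel. This cancellation is familiar from energy estimates for expanding cosmologies \cite{ARR}. We are left with $J^\mu_{;\mu}=-D/\sqrt r$, where
\be
D=T^\mu_{\ \mu}+\frac32P_{\rm r}+\frac{A^2}{2}(\varepsilon+P_{\rm r}).
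\ee
The flux of $J^\mu$ through $\Sigma_r$ is
\be
Q(r)=\sqrt r\int A\varepsilon\,dV=\int\frac{r\varepsilon}{\sqrt{R-r}}\,dV .
\label{eq:Q}
\ee
With $Q_0=Q(r_0)$, Gauss' theorem gives
\be
Q(r)+\int_{r<\tilde r<r_0}\frac{D}{\sqrt{\tilde r}}\,d^4x\le Q_0 .
\label{eq:balance}
\ee
Smooth solutions satisfy (\ref{eq:balance}) with equality. We will only need the inequality, which also survives in weak limits.

For any gas of particles $\varepsilon$, $P_{\rm r}$ and $T^\mu_{\ \mu}$ are nonnegative, so that $Q(r)\le Q_0$. In case (S), a homogeneous element with $\varepsilon\propto T^4\propto r^{-4b}$ has $Q\propto r^{5/2-4b}$. Thus $b\le5/8$ for every such medium, and neither exponent of second-order hydrodynamics can describe it as $r\to0$.

The consequence that we need most follows from $d^4x=A\,dr\,dV$:
\be
\int_{\tilde r<r}\varepsilon\,d^4x=\int_0^r\frac{Q(\tilde r)}{\sqrt{\tilde r}}\,d\tilde r\le2Q_0\sqrt r .
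\label{eq:four}
\ee
This holds in both cases and for matter of any density.

\section{Kinetic collapse}

We describe the matter by the distribution $f\ge0$ of massless particles. We write $p$ for the energy in the normal frame and $dP=d^3p/[(2\pi)^3p]$ for the invariant momentum measure. Then $\varepsilon=\int p^2f\,dP$, and the particle density is $n=\int pf\,dP$. The Boltzmann equation is
\be
Xf=C^+-C^-,
\label{eq:Boltz}
\ee
where $X=d/d\lambda$ differentiates along null geodesics with tangent $p^\mu$, and $C^\pm\ge0$ are the gain and loss terms. For binary collisions
\ba
C^+&=&\int dP_*\,d\omega\,W f'f'_*(1-qf)(1-qf_*),\nonumber\\
C^-&=&\int dP_*\,d\omega\,W ff_*(1-qf')(1-qf'_*).
\label{eq:coll}
\ea
Here $q=1$ for fermions and $q=0$ for classical particles, and $\omega$ is the scattering direction in the center of mass frame. The kernel $W=(s/2)\,d\sigma/d\omega$ depends on $s=2p^\mu p_{*\mu}$ and the scattering angle. The measure $W\,dP\,dP_*\,d\omega$ is invariant under the exchange of initial and final states, so $\int C^+dP=\int C^-dP$.

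Apart from the conservation laws, our only assumption on the collisions is that
\be
\int C^\pm\,dP\le K\varepsilon
\label{eq:rate}
\ee
for some constant $K$. Both sides have mass dimension four. The dimensionless number $K$ measures the coupling and can be arbitrarily large. We now verify (\ref{eq:rate}) for three standard models, with no assumption of closeness to equilibrium. It is convenient to define $m=\int f\,dP$.

(a) {\em Fermions with} $\sigma_{\rm tot}\le2W_0/s$. This includes every bounded scattering amplitude. From (\ref{eq:coll}), $\int C^-dP\le W_0m^2$. The Pauli principle gives $f\le p^2f/k^2+(1-p^2/k^2)_+$ for any $k>0$. Integrating,
\be
m\le\frac{\varepsilon}{k^2}+\frac{k^2}{8\pi^2}.
\ee
The best choice of $k$ yields $m^2\le\varepsilon/2\pi^2$, and hence $K=W_0/2\pi^2$. The same argument covers bosons ($q=-1$) as long as $f\le F$, with $K=W_0F(1+F)^2/2\pi^2$.

(b) {\em Screened gauge interactions}, for $q=0$ or $1$. The total cross section is of order $\alpha_s^2/m_D^2$, with a local Debye mass $m_D^2\propto\alpha_sm$, as in parton transport models \cite{XG}. Thus $\sigma_{\rm tot}\le\kappa/m$ with $\kappa\propto\alpha_s$. Since $p^\mu p_{*\mu}$ integrates to the square of the particle current, which is at most $n^2$, we have
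\be
\int C^-dP\le\frac{\kappa n^2}{m}\le\kappa\varepsilon .
\ee
The last step is the Cauchy-Schwarz inequality. Hence $K=\kappa$, and no bound on the occupation numbers is needed.

(c) {\em The relaxation time model} \cite{AW}, with $C^+=u^\mu p_\mu f_{\rm eq}/\tau_\pi$ and $C^-=u^\mu p_\mu f/\tau_\pi$. Here $f_{\rm eq}$ is the Boltzmann distribution with the same densities $n_L$ and $\varepsilon_L$ as $f$ in the Landau frame $u^\mu$. We take $\tau_\pi=\beta\bar\eta/T$, where $T=\varepsilon_L/3n_L$, $\beta$ is a constant, and $\bar\eta$ is the ratio of shear viscosity to entropy density. Both integrals in (\ref{eq:rate}) equal $\varepsilon_L/3\beta\bar\eta$. No observer measures a smaller energy density than $\varepsilon_L$, so $K=1/3\beta\bar\eta$.

By a solution we mean an $f\ge0$ that obeys (\ref{eq:Boltz}) along almost every geodesic and satisfies (\ref{eq:balance}), with finite $Q_0$ and finite initial particle number $N>0$.

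\section{Freeze-out}

We label each null geodesic by its position and momentum on $\Sigma_{r_0}$. The distribution on $\Sigma_r$ then becomes a function $f_r$ on one fixed phase space. By Liouville's theorem the measure $d\Gamma=dV\,d^3p/(2\pi)^3$ does not depend on $r$. Since $d\lambda=A|dr|/p$, we also have $d\Gamma\,d\lambda=d^4x\,dP$.

Combining (\ref{eq:four}) and (\ref{eq:rate}), the number of scatterings suffered by all particles below the radius $r$ is
\be
N_{\rm coll}(r)=\int_{\tilde r<r}C^-dP\,d^4x\le2KQ_0\sqrt r .
\label{eq:Ncoll}
\ee
The same bound holds for $C^+$. Integrating (\ref{eq:Boltz}) along geodesics gives
\be
\int|f_r-f_{r'}|\,d\Gamma\le4KQ_0\,|\sqrt r-\sqrt{r'}| .
\label{eq:Cauchy}
\ee
Therefore $f_r$ converges in $L^1$ to a final distribution $f_{\rm fin}$:
\be
\int|f_r-f_{\rm fin}|\,d\Gamma\le4KQ_0\sqrt r .
\label{eq:freeze}
\ee
Equations (\ref{eq:Ncoll}) and (\ref{eq:freeze}) are our main result. {\em Every solution with the property (\ref{eq:rate}) freezes out before it reaches the singularity, in case (S) as well as in case (E).} A large coupling can delay the freeze-out but cannot prevent it.

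We next determine the total energy $E(r)=\int\varepsilon\,dV$. The models (a)--(c) conserve particle number, so $\int f_{\rm fin}\,d\Gamma=N$. The magnitude $L$ of the angular momentum is constant along each geodesic, and $p\ge L/r$. Thus $rE(r)\ge\int Lf_r\,d\Gamma$. We replace $L$ by $\min(L,L_0)$, use (\ref{eq:freeze}), and then let $L_0\to\infty$. The result is
\be
\liminf_{r\to0}\,rE(r)\ge\int Lf_{\rm fin}\,d\Gamma>0 .
\label{eq:lower}
\ee
The integral is positive because the geodesics with $L=0$ have measure zero. If inelastic processes change the particle number, (\ref{eq:lower}) remains true whenever $f_{\rm fin}\neq0$.

For the rest of this section we assume $R\le R_{\max}$. This is automatic in case (S), and in case (E) it means that the Hawking mass stays bounded. Then (\ref{eq:Q}) gives the opposite inequality,
\be
rE(r)\le\sqrt{R_{\max}}\,Q_0 ,
\label{eq:upper}
\ee
so $E$ is exactly of order $1/r$.

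In case (S), a fixed interval of $z$ that contains the shell has volume $V\propto r^{3/2}\sqrt{R-r}$. If we define $T_{\rm eff}^4\propto E/V$, there are positive constants $c_\pm$ such that, for small $r$,
\be
c_-\,r^{-5/8}\le T_{\rm eff}(r)\le c_+\,r^{-5/8} .
\label{eq:five-eighths}
\ee
If energy is exactly conserved, $Q$ is monotonic and $r^{5/8}T_{\rm eff}$ has a positive limit. The exponent does not depend on the cross section or on the initial state.

The radial pressure is never negative, but it becomes negligible. We keep only the term $\frac32P_{\rm r}$ of $D$ in (\ref{eq:balance}) and use (\ref{eq:lower}). This gives, for small $r_1$,
\be
\int_0^{r_1}\frac{dr}{r}\,\frac{\int P_{\rm r}\,dV}{E(r)}<\infty .
\label{eq:Pr}
\ee
In case (S) the momentum $Bp_{\rm r}$ is also conserved, so the radial velocity on any geodesic with $L>0$ is $O(r^{3/2})$. By (\ref{eq:freeze}) and dominated convergence, the fraction of particles whose radial speed exceeds any fixed positive value tends to zero.

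We finally turn to the entropy. Convergence in $L^1$ does not control it, because a few particles could spread over a large volume of phase space. To exclude this we use the function
\be
h(f)=\inf_{\gamma\ge0}\,(\gamma f+e^{-\gamma}),
\label{eq:h}
\ee
which equals $f(1-\ln f)$ for $f\le1$ and $1$ for $f\ge1$. It majorizes the Boltzmann and Fermi-Dirac entropy densities. It is nondecreasing and concave with $h(0)=0$, and hence subadditive.

By (\ref{eq:A}) and (\ref{eq:B}), $AB$ cannot increase toward the singularity. The occupied volume is therefore $O(r^{3/2})$. Choose units with $r_0=1$, put $r_k=2^{-k}$, and for $r_{k+1}\le r\le r_k$ let $\Delta=(f_r-f_{r_k})_+$. Then
\be
\int h(f_r)\,d\Gamma\le\int h(f_{r_k})\,d\Gamma+\int h(\Delta)\,d\Gamma .
\ee
We know that $\int\Delta\,d\Gamma=O(r^{1/2})$ from (\ref{eq:Cauchy}), and that $\int p\Delta\,d\Gamma=O(r^{-1})$ from $\Delta\le f_r$ and (\ref{eq:upper}). In the occupied volume we insert $\gamma=\frac72\ln(1/r)+r^{3/2}p$ into (\ref{eq:h}). The term $e^{-\gamma}$ contributes $O(r^{7/2}r^{3/2}r^{-9/2})$, and altogether
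\be
\int h(\Delta)\,d\Gamma=O\!\left(r^{1/2}[1+\ln(1/r)]\right).
\ee
These increments are summable over $k$. The initial value is finite, by (\ref{eq:h}) with $\gamma=p$. {\em The total entropy is thus bounded up to the singularity.} By comparison, a fluid with $T\propto r^{-b}$ has an entropy proportional to $r^{3/2-3b}$, which diverges for every $b>1/2$.

\section{Existence of solutions}

The preceding results apply to any solution. We now show that in case (S), for fermions with a bounded measurable kernel $W$, a solution exists on all of $0<r\le r_0$ for every initial distribution $0\le f\le1$ with finite energy and bounded support in $z$. The construction adapts the nonrelativistic arguments of refs.~\cite{Dolbeault,Lions} and the averaging method of refs.~\cite{GLPS,PS}. In this section $C$ denotes a constant.

We first allow only collisions in which all four energies lie in $[1/j,j]$, and inside the collision term we replace $f$ by its value clipped to $[0,1]$. The rate of change of $f$ along geodesics is then bounded and Lipschitz continuous in the supremum norm. Picard iteration gives a global solution $f_j$ whose support propagates causally. It stays in $[0,1]$, because the collision term is nonnegative where $f_j\le0$ and nonpositive where $f_j\ge1$.

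The cutoff respects the conservation laws. Hence (\ref{eq:balance}), (\ref{eq:rate}) and (\ref{eq:Cauchy}) hold with constants independent of $j$. By (\ref{eq:Cauchy}), a subsequence converges weakly to some $f$ at every $r$. The limit has the given initial data and obeys (\ref{eq:balance}) by lower semicontinuity. It remains to pass to the limit in the collision term.

The first step is to show that momentum averages converge strongly. Let $g_j=f_j-f$, and let $\psi(\vec p\,)$ be smooth with compact support away from $\vec p=0$. We claim that $\rho_j=\int g_j\psi\,d^3p\to0$ in $L^2_{\rm loc}$. We use local coordinates $x^\mu$ and orthonormal momentum components. The sequence $Xf_j$ is locally bounded in $L^1$, by (\ref{eq:four}) and (\ref{eq:rate}). It is also locally bounded in $W^{-1,\infty}$, since $f_j\le1$. Murat's lemma \cite{Murat} states that such a sequence is precompact in $H^{-1}_{\rm loc}$. Thus $Xg_j\to0$ in that space.

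Let $\chi(x)$ be a cutoff to a ball of radius $d$, with coordinates that are orthonormal at its center. Let $\phi_j$ be $\chi g_j$ times a momentum cutoff equal to one on the support of $\psi$. Freezing the coefficients of $X$ at the center, we obtain
\be
p^\mu\partial_\mu\phi_j={\rm div}_x\,a_j+{\rm div}_p\,b_j+e_j .
\label{eq:frozen}
\ee
Here $b_j$ and $e_j$ are bounded in $L^2$, and $\limsup\|a_j\|_2\le Cd\,\|\chi\|_2$.

Take the Fourier transform in $x$, with dual variable $\zeta$. The momenta in the support of $\psi$ with $|p^\mu\zeta_\mu|\le2\delta|\zeta|$ fill a volume $O(\delta)$. We separate them by a smooth cutoff and apply the Cauchy-Schwarz inequality there. For the other momenta we divide (\ref{eq:frozen}) by $p^\mu\zeta_\mu$ and integrate by parts in $\vec p$. With norms taken in $L^2(d^3p)$, this gives
\be
|\widehat{\chi\rho_j}|\le C\sqrt\delta\,\|\hat\phi_j\|+\frac C\delta\|\hat a_j\|+\frac{C_\delta}{|\zeta|}\left(\|\hat b_j\|+\|\hat e_j\|\right).
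\ee
The last term is small at large $|\zeta|$, and bounded $\zeta$ does not contribute in the limit because $g_j$ tends weakly to zero. Therefore
\be
\limsup_{j\to\infty}\|\chi\rho_j\|_2\le C\,(\sqrt\delta+d/\delta)\,\|\chi\|_2 .
\ee
We sum the squares over a partition $\sum\chi^2=1$ of a compact set, take $\delta=d^{2/3}$, and let $d\to0$. This proves the claim.

The second step removes large energies. We test the collision term with $\psi$ and a compactly supported function of $x$, and consider $p_*>\Lambda$ with $\Lambda$ large. This region contributes at most $C\varepsilon/\Lambda^2$ to the loss term. In the gain term, let $p'$ be the larger of the primed energies, so that $p'\ge p_*/2$, and bound all factors except $f'$ by one. Up to a constant, $d\omega=\delta(\Phi)\,dP'$, where $\Phi$ is the Minkowski square of $p^\mu+p_*^\mu-p'^\mu$. Carrying out the angular integral, we find
\be
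\int_{p_*\le2p'}\delta(\Phi)\,dP_*\le\frac{Cp'}{|\vec p\,'-\vec p\,|}\le2C
\ee
for $p'\ge2p$. The gain term is thus also bounded by $C\varepsilon/\Lambda^2$. By (\ref{eq:four}), both contributions vanish uniformly in $j$ as $\Lambda\to\infty$.

The remaining collisions have finite measure, and the integrand is bounded. With an arbitrarily small error, uniform for large $j$, we can therefore replace the kernel by a fixed smooth one that vanishes wherever a momentum is small or two momenta are nearly parallel. The terms quartic in $f_j$ cancel in $C^+-C^-$. Each of the others has the form
\be
\int a\,\delta(\Phi)\,f_j(\vec p_1)f_j(\vec p_2)f_j(\vec p_3)\,d^3p_1d^3p_2d^3p_3 ,
\label{eq:cubic}
\ee
possibly with the third factor replaced by one. Here $a$ is smooth with compact support, and $\Phi$ is the square of $p_1^\mu+p_2^\mu-p_3^\mu$.

Write $\delta(\Phi)=\int e^{i\nu\Phi}d\nu/2\pi$. The mixed Hessian of $\Phi$ with respect to $\vec p_1$ and $\vec p_3$ has determinant $8(1-\vec v_1\cdot\vec v_3)$, where $\vec v=\vec p/p$. It does not vanish on the support of $a$. H\"ormander's theorem \cite{Hormander} states that in this situation the kernel $ae^{i\nu\Phi}$ has norm $O(|\nu|^{-3/2})$ as an operator on $L^2(\mathbb R^3)$, and the bound is uniform in $\vec p_2$. Large $|\nu|$ can thus be discarded, uniformly in $j$.

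What is left in (\ref{eq:cubic}) is a continuous kernel of compact support. It can be approximated uniformly by finite sums of products $\psi_1\psi_2\psi_3$, for which convergence follows from the first step. Hence $f$ solves (\ref{eq:Boltz}) in the sense of distributions. Its collision terms are integrable by (\ref{eq:four}) and (\ref{eq:rate}), so the equation holds along almost every geodesic, as required.

\section{From Navier-Stokes to free streaming}

To find the coefficient in (\ref{eq:five-eighths}) we return to the setting of ref.~\cite{MS}: a homogeneous element at zero chemical potential and constant $\bar\eta=\eta/s$, where $s$ now denotes the entropy density. Its shear and expansion scalars are $\sigma=-\Theta=1/\tau$, and $\tau=\frac23r^{3/2}/\sqrt R$ is the remaining proper time. This is the Kasner geometry, the limit $r\ll R$ of (\ref{eq:metric}), in which free particles have $p_{\rm r}\propto\tau^{1/3}$ and $p_\perp\propto\tau^{-2/3}$.

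We use the relaxation time model with $\tau_\pi=5\bar\eta/T$. The equilibrium distribution can have any statistics, and $T$ is defined by $\varepsilon\propto T^4$. This version does not conserve particle number, and we treat it directly. The ideal temperature and the N-S radius are
\be
T_{\rm id}=T_0\sqrt{\frac{r_0}{r}},\qquad r_{\rm m}=\frac{8\bar\eta}{T_0}\sqrt{\frac{R}{r_0}} .
\ee
We introduce
\be
Y=\frac{T}{T_{\rm id}},\qquad w=\frac{\tau}{\tau_\pi}=\frac{16}{15}\,\frac{r}{r_{\rm m}}\,Y .
\label{eq:w}
\ee
Let $v=p_{\rm r}/p$, and let brackets denote energy weighted averages. We need the two moments $x=\langle v^2\rangle=P_{\rm r}/\varepsilon$ and $y=\langle v^4\rangle$.

At $r_0\ge5r_{\rm m}$ we start from a spheroidal distribution $F(p\sqrt{1+\xi v^2})$ with $\xi\ge0$. We choose $\xi$ so that $x$ has its N-S value $\frac13(1-r_{\rm m}/r_0)$. As in Bjorken flow \cite{Baym}, integration along geodesics reduces the problem to a Volterra equation for $\varepsilon$, which has a unique local solution. Equation (\ref{eq:eps}) below shows that it is global.

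The solution is a positive superposition of spheroidal distributions, one from the initial state and one from each time of last scattering. Free streaming increases $\xi$, so all of them have $\xi\ge0$. Their energy weighted angular densities are proportional to $(1+\xi v^2)^{-2}$ and do not increase with $|v|$. The distribution of $|v|$ is therefore a mixture of uniform distributions on intervals $[0,v_0]$ with $v_0\le1$. For such a mixture, $3x$ and $5y$ are the mean values of $v_0^2$ and $v_0^4$. It follows that
\be
0<x\le\frac13,\qquad\frac95x^2\le y\le\frac35x .
\label{eq:shape}
\ee

We now take moments of the kinetic equation, as has been done for expanding plasmas \cite{BY}. A dot denotes the derivative with respect to $\ln(1/\tau)$. Under free streaming $\dot p/p=\frac23-v^2$ and $\dot v/v=v^2-1$, and the particle density grows at unit rate. Adding the relaxation term, we obtain the exact equations
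\ba
\dot\varepsilon/\varepsilon&=&\tfrac53-x,
\label{eq:eps}\\
\dot x&=&-2x+y+x^2+w\left(\tfrac13-x\right).
\label{eq:x}
\ea
The first implies
\be
\frac{\dot Y}{Y}=\frac{1-3x}{12},\qquad\frac{\dot w}{w}=-\frac{7+3x}{12}.
\label{eq:Yw}
\ee

These equations do not close, but (\ref{eq:shape}) makes a closure unnecessary. Define $c$ by
\be
x=\frac{w}{3w+c}.
\label{eq:c}
\ee
Then (\ref{eq:x}) and (\ref{eq:Yw}) give
\be
\dot c=\frac{w}{3x}\,(H-c),\qquad H=\frac{17}{4}+\frac32x+\frac94x^2-\frac{3y}{x}.
\ee
In equilibrium $H=16/5$. In general, the upper bound on $y$ in (\ref{eq:shape}) gives $H\ge49/20$, and the lower bound together with $x\le\frac13$ gives $H\le17/4$. The initial value $c=\frac{16}{5}(1-r_{\rm m}/r_0)^{-1}$ lies between these numbers. Since $c$ always moves toward $H$, we conclude that
\be
\frac{49}{20}\le c\le\frac{17}{4}\qquad\mbox{for all }0<r\le r_0 .
\label{eq:cbound}
\ee

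From (\ref{eq:Yw}) and (\ref{eq:c}),
\be
\frac{d\ln Y}{d\ln w}=-\frac{c}{7c+24w}.
\ee
The right-hand side is monotonic in $c$. The solution therefore lies between those for the two constant values in (\ref{eq:cbound}). For constant $c$, integration from the initial value $w_0$ gives
\be
Y^7=\frac{1+7c/24w}{1+7c/24w_0}.
\ee
We eliminate $w$ with (\ref{eq:w}) and set $\gamma=35c/128$. It follows that at every radius the exact temperature satisfies
\be
\left(1+\gamma\frac{r_{\rm m}}{r_0}\right)Y^8-Y=\gamma\,\frac{r_{\rm m}}{r}
\label{eq:master}
\ee
for some $\gamma$ in the range
\be
\frac{343}{512}\le\gamma\le\frac{595}{512}.
\label{eq:gamma}
\ee
Differentiation of (\ref{eq:master}) at fixed $r$ shows that $0\le d\ln Y/d\ln\gamma\le1/8$. The upper and lower bounds on $T$ thus differ at most by the factor $(595/343)^{1/8}<1.072$.

For $r\gg r_{\rm m}$, the near-equilibrium value $c=16/5$ gives $Y-1\approx\frac18r_{\rm m}(1/r-1/r_0)$, which is the N-S result of ref.~\cite{MS}. In the opposite limit, (\ref{eq:eps}) shows that $r^{5/8}T$ decreases monotonically, and (\ref{eq:master}) bounds its limit. With $T_{\rm m}=T_{\rm id}(r_{\rm m})$ and $r_0\ge100\,r_{\rm m}$ we find
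\be
T(r)\sim{\cal A}\,T_{\rm m}\left(\frac{r_{\rm m}}{r}\right)^{5/8},\qquad0.95\le{\cal A}\le1.02 .
\label{eq:final}
\ee
By (\ref{eq:c}), $P_{\rm r}/\varepsilon$ stays positive and is of order $(r/r_{\rm m})^{7/8}$. Table~\ref{tab} lists some values. At $r_{\rm m}$, where the N-S radial pressure vanishes, the kinetic one is still more than 40 percent of $\varepsilon/3$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
$r/r_{\rm m}$ & $T/T_{\rm id}$ & $P_{\rm r}/\varepsilon$\\
\hline
$10$ & 1.009--1.016 & 0.29--0.31\\
$1$ & 1.07--1.11 & 0.14--0.20\\
$10^{-1}$ & 1.29--1.38 & 0.029--0.051\\
$10^{-4}$ & 3.00--3.23 & (0.75--1.41)$\times10^{-4}$\\
\hline
\end{tabular}
\caption{Bounds from (\ref{eq:c}), (\ref{eq:cbound}) and (\ref{eq:master}) in the limit $r_{\rm m}/r_0\to0$, rounded outward.}
\label{tab}
\end{table}

These are statements about kinetic equations, and their physical range can only be estimated. Quantum fields near the singularity have a state independent stress of order $\tau^{-4}\propto r^{-6}$ \cite{Hamilton,JJ}, which the Boltzmann equation omits. It overtakes $T^4$ when $T\tau=5\bar\eta w\sim1$, that is, at $r\sim r_{\rm m}\bar\eta^{-8/7}$. For weak coupling, $\bar\eta\gg1$, the freeze-out is complete well before this radius. For $\bar\eta\approx1/4\pi$ the two scales are not separated, and a quantum treatment is needed as soon as hydrodynamics fails.

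\section{Conclusion}

We have determined how a kinetic gas with scale invariant interactions behaves after viscous hydrodynamics has broken down inside a black hole. Only finitely many collisions take place, and the distribution function converges with an error $O(\sqrt r)$. In the Schwarzschild geometry the entropy remains bounded and the effective temperature grows as $r^{-5/8}$, whatever the shape of the shell and the strength of the coupling. For the homogeneous element of ref.~\cite{MS}, eq.~(\ref{eq:master}) replaces the matching of two hydrodynamic approximations by bounds that hold at every radius.

Some of these results are conditional. We have constructed inhomogeneous solutions for fermions with bounded amplitudes on the fixed background, without proving their uniqueness. For the other inhomogeneous models, and with back reaction, our estimates apply to every solution that exists, but we have not proved global existence. With back reaction, the upper bounds on energy and entropy also require a bounded Hawking mass, whereas the freeze-out does not.

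Natural next steps are bosons with unbounded occupation numbers, and back reaction without spherical symmetry. In the second problem, a bound on $\int\varepsilon\,d^4x$ would again be sufficient for the number of collisions to be finite.

\end{document}
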